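# Optimal distance-query reconstruction of minor-free graphs, and subexponential dependence on treelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a connected $n$-vertex graph with maximum degree $\Delta$ and no $K_h$ minor can be reconstructed with $(\Delta h)^{O(1)}n\log n$ distance queries in expectation. This is optimal in $n$ and solves the bounded-treewidth problem of Bastide and Groenland. For graphs of treelength $k$ we also give a deterministic algorithm in which the coefficient of $n\log n$ does not depend on $k$ and the remaining term is subexponential in $k$.

## 1. Introduction

A connected graph $G=(V,E)$ on $n$ vertices is hidden. We know $V$ and a bound $\Delta$ on the maximum degree, with $2\le\Delta\le n$. A query returns the distance $d(u,v)$ in $G$, and the goal is to find $E$ with few queries. Logarithms are in base 2 unless indicated.

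### Previous results

- Bastide and Groenland [2] reconstruct graphs of treelength at most $k$ with $\Delta^{O(k)}n\log^2n$ expected queries. They ask whether $\tilde O(n)$ queries suffice for bounded treewidth, and whether the dependence on $\Delta$ and $k$ can be made polynomial.
- Kaudan and Nayyeri [14] have the best known bound for treelength $k$: a deterministic algorithm with $O(\Delta^{3k+2}n\log n)$ queries.
- For general bounded-degree graphs, Buraczewski and Gawrychowski [7] improved the $\tilde O(n^{3/2})$ bound of Kannan, Mathieu and Zhou [13] to $n^{4/3+o(1)}$. To my knowledge this was also the best bound for planar graphs and for bounded treewidth. Quasi-linear bounds were known for special cases such as outerplanar graphs [13].
- For $\Delta\ge3$ and large $n$, every randomised algorithm needs $\Omega(\Delta n\log_\Delta n)$ queries, even on trees [3].

### New results

The parameters $h\ge3$ and $k\ge1$ are given to the algorithms. All constants in $O(\cdot)$ are absolute.

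**Theorem 1.** *There is an always-correct randomised algorithm that reconstructs every connected $K_h$-minor-free graph of maximum degree at most $\Delta$ with*
$$(\Delta h)^{O(1)}\,n\log n$$
*queries in expectation. More generally, for any $U\subseteq V$ it finds $G[U]$ with $(\Delta h)^{O(1)}|U|\log|U|$ expected queries, all between vertices of $U$.*

For fixed $\Delta\geq3$, the randomised query complexity is therefore $\Theta(n\log n)$ for planar graphs, for bounded treewidth, and for every proper minor-closed class containing all trees. The dependence on treewidth is polynomial.

A graph of treelength $k$ has treewidth less than $\Delta^{k+1}$. So Theorem 1 implies the main theorem of [2] with one logarithm fewer, and extends the $n\log n$ bound of [14] to a much larger class. The second theorem improves on [14] for treelength itself.

**Theorem 2.** *There is a deterministic algorithm that reconstructs every connected graph of treelength at most $k$ and maximum degree at most $\Delta$ with*
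$$O(\Delta n\log_\Delta n)+k^2\,\Delta^{O\left(\sqrt{\min\{k,\ \log_\Delta n\}}\right)}\,n$$
*queries.*

The first term matches the lower bound for trees up to an absolute constant. For fixed $\Delta$ the bound is $O(n\log n)+2^{O(\sqrt k)}n$, compared with $2^{O(k)}n\log n$ in [14]. It is $n^{1+o(1)}$ whenever $k,\Delta=n^{o(1)}$. Since treelength is at most the diameter, this includes all bounded-degree expanders.

Only queries are counted, and polynomial running time is not claimed for Theorem 1. A bound of $(\Delta k)^{O(1)}n\operatorname{polylog}n$ for treelength $k$ remains open.

### Method

As in [7, 13], we recursively cover a vertex set $U$ by smaller sets so that every edge of $G[U]$ lies inside one of them. For Theorem 1, the cover is computed by a small branching program, which we call a router. The main step shows that every vertex set of a minor-free graph has an efficient router whose reference vertices lie in that same set. A router can therefore be learned from the distances within a small sample.

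## 2. Tools

Write $B(x,i)$ for the ball of radius $i$ about $x$. Then $|B(x,i)|\le\Delta^{i+1}$. In Sections 2–5, $G$ is $K_h$-minor-free, and $X\lesssim Y$ means $X\le(\Delta h)^{O(1)}Y$. We use Brouwer's fixed point theorem and the following standard results.

**(T1)** [15] An $M$-vertex $K_h$-minor-free graph has at most $\kappa M$ edges, where $1\le\kappa=O(h\sqrt{\log h})$.

**(T2)** [1] Such a graph has a set of at most $h^{3/2}\sqrt M$ vertices whose removal leaves components of size at most $2M/3$. By the usual iteration, for every $t\ge1$ one can remove $O(h^{3/2}M/\sqrt t)$ vertices and leave components of size at most $t$.

**(T3)** [11] Take a set system of VC-dimension at most $h$ and a distribution on its ground set. With probability at least $1/2$, a sequence of $O(\frac h\varepsilon\log\frac h\varepsilon)$ independent draws hits every set of measure at least $\varepsilon$.

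**(T4)** [12] The mean of a $[0,1]$-valued function over a uniformly random $q$-subset of a finite set differs from its overall mean by more than $\varepsilon$ with probability at most $2e^{-2q\varepsilon^2}$.

A *site* $a$ has a centre $v_a\in V$ and a real radius $r_a\ge0$. It defines the function
$$a(x)=d(x,v_a)-r_a,$$
which satisfies $|a(x)-a(y)|\le d(x,y)$. Distinct sites may have the same centre and radius.

A *range* of a finite family $\mathcal A$ of sites is a set $\{a\in\mathcal A:a(x)\le\theta\}$ with $x\in V$ and $\theta\in\mathbb R$. The intersection of a range with a subfamily is a range of that subfamily.

The next two lemmas are versions of known facts about balls in minor-free graphs. See [6] for the first and [4, 5, 8] for the second, which uses Clarkson–Shor sampling [9]. We include the short proofs.

**Lemma 3.** *For every finite family $\mathcal A$ of sites there is a $K_h$-minor-free graph $H(\mathcal A)$ on $\mathcal A$ in which every nonempty range induces a connected subgraph.*

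*Proof.* Order $\mathcal A$, and let the *owner* of $x\in V$ be the first site minimising $a(x)$. Suppose $a$ owns $x$ and $y$ is on a shortest path from $x$ to $v_a$. Then $a(y)=a(x)-d(x,y)$, while $b(y)\ge b(x)-d(x,y)$ for all $b$. So $a$ owns $y$. Hence the vertices owned by $a$, if there are any, form a connected set containing $v_a$.

Contract these sets. Attach each site $a$ that owns nothing as a leaf to the owner of $v_a$. Since $h\ge3$, the resulting graph is $K_h$-minor-free.

Let $R$ be the range given by $x$ and $\theta$, and let $a\in R$. If $b$ owns a vertex $y$ on a shortest path from $x$ to $v_a$, then
$$b(x)\le d(x,y)+b(y)\le d(x,y)+a(y)=a(x)\le\theta.$$
The owners along this path thus give a walk inside $R$ from the owner of $x$ to the owner of $v_a$. The latter is $a$ or is adjacent to $a$. ∎

**Lemma 4.** *The ranges of $\mathcal A$ have VC-dimension less than $h$. Moreover, give the sites masses $m_a\in[0,1]$, and let $p\ge1$. Let $P$ be the set of ordered pairs of sites, possibly equal, that lie in a common range of mass at most $p$. Then*
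$$\sum_{(a,b)\in P}m_am_b\le9\kappa p\,m(\mathcal A).$$

*Proof.* If $\mathcal A'$ is shattered, every pair in it is a range of $\mathcal A'$. So $H(\mathcal A')$ is complete and $|\mathcal A'|<h$.

For the second claim, form $\mathcal A'$ by keeping each $a$ independently with probability $m_a/(2p)$. Let $a\ne b$ lie in a range of mass at most $p$. With probability at least $m_am_b/(8p^2)$ they are exactly the kept members of this range, and then they are adjacent in $H(\mathcal A')$.

By (T1), $H(\mathcal A')$ has at most $\kappa m(\mathcal A)/(2p)$ edges in expectation. So ordered pairs of distinct sites contribute at most $8\kappa p\,m(\mathcal A)$. Equal pairs contribute at most $m(\mathcal A)$. ∎

## 3. A regular system of sites at all scales

Fix $Q\subseteq V$ and an integer $J\ge0$ with $q:=|Q|\ge2^J$. For $0\le j\le J$ let $\mathcal A_j=Q\times\{j\}$, where $(v,j)$ is a site centred at $v$. Put $\mathcal A_{-1}=\mathcal A_{J+1}=\emptyset$ and
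$$\mathcal B_j=\mathcal A_{j-1}\cup\mathcal A_j\cup\mathcal A_{j+1}.$$

Given radii, let $\operatorname{gap}(a,b)=d(v_a,v_b)-r_a-r_b$. For $c\in\mathcal A_j$ define
$$R(c)=\{a\in\mathcal A_j:\operatorname{gap}(a,c)\le1\},\qquad R^+(c)=\{a\in\mathcal B_j:\operatorname{gap}(a,c)\le3\}.$$
Since $\operatorname{gap}(a,c)=a(v_c)-r_c$, these are ranges of $\mathcal A_j$ and $\mathcal B_j$ respectively. Finally, let $R^2(a)=\bigcup_{c\in R(a)}R(c)$.

Set $K=324\kappa\Delta^5$ and $K'=216\kappa K$.

**Lemma 5.** *There are radii and masses such that, for every $j$ and every $a\in\mathcal A_j$:*

1. *$2^j/q\le m_a\le1$ and $m(\mathcal A_j)\le2^{j+1}$;*
2. *$m(R(a))\ge1/2$ and $m(R^+(a))\le K$;*
3. *$m_a=1$ or $m(R^2(a))\le K'$.*

*Proof.* Let $\phi_i(a,b)=\max\{0,\min\{1,\,i+1-\operatorname{gap}(a,b)\}\}$. This is continuous in the radii. It equals $1$ when the gap is at most $i$, and $0$ when the gap is at least $i+1$. For $a\in\mathcal A_j$ put
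$$\alpha(a)=\sum_{b\in\mathcal A_j}m_b\,\phi_0(a,b),\qquad \beta(a)=\sum_{b\in\mathcal B_j}m_b\,\phi_3(a,b),$$
$$\gamma(a)=\sum_{b\in\mathcal A_j}m_b\max_{c\in\mathcal A_j}\phi_1(a,c)\,\phi_1(b,c).$$

Consider the box given by $r_a\in[0,n]$ and $m_a\in[2^j/q,1]$, for all $j$ and all $a\in\mathcal A_j$. Map it to itself by
$$r_a\mapsto r_a+\tfrac12-\alpha(a),\qquad m_a\mapsto m_a+\max\{\beta(a)-K,\ \gamma(a)-K'\},$$
truncating each coordinate to its interval. This map is continuous, so it has a fixed point. At a fixed point:

- **(F1)** If $\alpha(a)<1/2$ then $r_a=n$. If $\alpha(a)>1/2$ then $r_a=0$.
- **(F2)** If $\beta(a)>K$ or $\gamma(a)>K'$ then $m_a=1$.
- **(F3)** If $\beta(a)<K$ and $\gamma(a)<K'$ then $m_a=2^j/q$.

Item 3 follows from (F2), because $m(R^2(a))\le\gamma(a)$.

*Lower bound in item 2.* If $r_a=n$ then $\alpha(a)=m(\mathcal A_j)\ge1$. So (F1) gives $m(R(a))\ge\alpha(a)\ge1/2$ for every $a$.

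*Mass near a vertex.* Fix $x\in V$. The sites $a\in\mathcal A_j$ with $a(x)\le0$ have pairwise gaps at most $0$. If one such $a$ has positive radius, their total mass is at most $\alpha(a)\le1/2$. Otherwise the only such site is $(x,j)$, if it exists. In both cases their mass is at most $1$.

If $b(x)\le i$ for an integer $i\ge0$, then walking from $x$ towards $v_b$ gives a vertex $y\in B(x,i)$ with $b(y)\le0$. Therefore
$$m(\{b\in\mathcal B_j:b(x)\le i\})\le3\Delta^{i+1}.\tag{1}$$

*Upper bound in item 2.* Suppose $\beta(a)>K$. Then $m_a=1$, so $\alpha(a)\ge1$, so $r_a=0$. Now $\operatorname{gap}(a,b)=b(v_a)$, and (1) gives $\beta(a)\le3\Delta^5<K$, a contradiction. Hence $m(R^+(a))\le\beta(a)\le K$.

*Total mass.* Suppose $\phi_3(a,b)>0$, so that $\operatorname{gap}(a,b)<4$. On a shortest path from $v_a$ to $v_b$, take the vertex $x$ at distance $\min\{d(v_a,v_b),\lfloor r_a\rfloor+3\}$ from $v_a$. Then $a(x)\le3$ and $b(x)\le3$. By (1) and Lemma 4,
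$$\sum_{a\in\mathcal A_j}m_a\beta(a)\le27\kappa\Delta^4\,m(\mathcal B_j)\le\tfrac K{24}\,m(\mathcal B_j).$$

If $a,b,c\in\mathcal A_j$ and $\phi_1(a,c)\phi_1(b,c)>0$, then $a$ and $b$ lie in the range $R^+(c)\cap\mathcal A_j$, which has mass at most $K$. By Lemma 4,
$$\sum_{a\in\mathcal A_j}m_a\gamma(a)\le9\kappa K\,m(\mathcal A_j)=\tfrac{K'}{24}\,m(\mathcal A_j).$$

So the sites of $\mathcal A_j$ with $\beta\ge K$ or $\gamma\ge K'$ have total mass at most $m(\mathcal B_j)/12$. By (F3),
$$m(\mathcal A_j)\le2^j+m(\mathcal B_j)/12.$$
For $\Lambda=\max_j2^{-j}m(\mathcal A_j)$ this gives $\Lambda\le1+(\frac12+1+2)\Lambda/12$. Hence $\Lambda<2$. ∎

Fix these radii and masses. We next choose sites that hit every $R(c)$, using no site with probability much larger than its mass. This is quasi-uniform sampling in the sense of Varadarajan [16].

**Lemma 6.** *For each $j$ there is a random set $T_j\subseteq\mathcal A_j$ that meets $R(c)$ for every $c\in\mathcal A_j$ and satisfies $\Pr[a\in T_j]\lesssim m_a$ for every $a$.*

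*Proof.* Draw an infinite independent sequence from $\mathcal A_j$, with probabilities proportional to mass. For each $c\in\mathcal A_j$, put the first drawn member of $R(c)$ into $T_j$.

The probability bound is trivial if $m_a=1$. Otherwise $1/2\le m(R^2(a))\le K'$. Each set $R(c)$ containing $a$ lies in $R^2(a)$ and carries at least a fraction $1/(2K')$ of its mass.

Consider only the draws that land in $R^2(a)$. Let $\tau$ be the number of them needed to hit every $R(c)$ containing $a$. By Lemma 4 and (T3), applied to successive blocks of draws, $\mathbb E\tau\lesssim1$. If $a\in T_j$, then $a$ is among these first $\tau$ draws. Wald's identity gives
$$\Pr[a\in T_j]\le\mathbb E\tau\cdot\frac{m_a}{m(R^2(a))}\lesssim m_a.\qquad∎$$

## 4. Routers

A *$g$-router* is a finite acyclic digraph with a distinguished start node that is not a sink. Every other node is a site, and every sink has a colour in $\{1,\dots,g\}$.

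A vertex $v\in V$ is routed as follows. It visits the start node. Whenever it visits a node, it also visits each out-neighbour $b$ of that node such that
$$b(v)\le b'(v)+2\quad\text{for all out-neighbours }b'\text{ of that node}.$$

Let $\operatorname{cost}(v)$ be the number of nodes having an in-neighbour visited by $v$. Routing $v$ takes at most $\operatorname{cost}(v)$ queries, each between $v$ and a centre. For $U\subseteq V$, the *part* $U_i$ consists of the vertices of $U$ that visit a sink of colour $i$.

**Lemma 7.** *For every router, each edge of $G[U]$ has both ends in a common part.*

*Proof.* Suppose adjacent vertices $u,v$ both visit a node that is not a sink. Let $b$ be an out-neighbour minimising $b(v)$. For every out-neighbour $b'$,
$$b(u)\le b(v)+1\le b'(v)+1\le b'(u)+2.$$
So both vertices visit $b$. Continuing in this way, they reach a common sink. ∎

Call a $g$-router *$C$-good on $U$* if
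$$\sum_{v\in U}\operatorname{cost}(v)\le C|U|\log(2g),\qquad\max_i|U_i|\le\frac Cg|U|,\qquad\sum_i|U_i|\le\Big(1+\frac Cg\Big)|U|.$$

**Proposition 8.** *There is an integer $C=(\Delta h)^{O(1)}$ with the following property. For every power of two $g$ and every $Q\subseteq V$ with $|Q|\ge g^5$, some $g$-router with at most $Cg^5$ nodes and all centres in $Q$ is $C$-good on $Q$.*

*Proof.* Apply Section 3 with $2^J=g^5$, and choose $T_0,\dots,T_J$ independently by Lemma 6. These are the sites of the router. Join the start node to all of $T_0$. Join $a\in T_j$ to $b\in T_{j+1}$ if
$$a\in R^+(v,j)\ \text{ and }\ b\in R(v,j+1)\quad\text{for some }v\in Q.\tag{2}$$
Taking $v=v_a$ shows that $a$ has an out-neighbour when $j<J$. So the sinks are exactly the members of $T_J$.

*Who visits a node.* We claim that if $v\in Q$ visits $a\in T_j$, then $a\in R^+(v,j)$. Use induction on $j$. The node from which $v$ came has all of $T_j\cap R(v,j)$ among its out-neighbours. This is clear for the start node, and otherwise follows from (2) and the induction hypothesis.

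The set $T_j\cap R(v,j)$ is nonempty, so some out-neighbour $b$ has $b(v)\le r_{(v,j)}+1$. Hence $a(v)\le r_{(v,j)}+3$, which proves the claim.

For $a\in\mathcal A_j$, we have $a\in R^+(v,j)$ if and only if $(v,j)\in R^+(a)$. Each site $(v,j)$ has mass at least $2^j/q$, so
$$|\{v\in Q:a\in R^+(v,j)\}|\le Kq/2^j.\tag{3}$$

*Size and cost.* Suppose $a\in\mathcal A_j$ and $b\in\mathcal A_{j+1}$ satisfy (2) with the vertex $v$. Let $c$ be whichever of $(v,j)$ and $(v,j+1)$ has the larger radius. Then $a$ and $b$ both lie in $R^+(c)\cap(\mathcal A_j\cup\mathcal A_{j+1})$. This is a range of $\mathcal A_j\cup\mathcal A_{j+1}$ of mass at most $K$.

Let $e_j$ be the number of arcs from $T_j$ to $T_{j+1}$. By independence and Lemmas 4–6, $\mathbb Ee_j\lesssim2^j$ and $\mathbb E|T_j|\lesssim2^j$. By the claim and (3),
$$\mathbb E\sum_{v\in Q}\operatorname{cost}(v)\le q\,\mathbb E|T_0|+\sum_{j<J}\frac{Kq}{2^j}\,\mathbb Ee_j\lesssim q(J+1).$$
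By Markov's inequality, we can fix an outcome with $\lesssim g^5$ nodes and total cost $\lesssim q\log(2g)$.

*Colours.* Apply (T2) to $H(T_J)$ with $t=g^4$. This gives a set $Y\subseteq T_J$ with $|Y|\lesssim g^3$ whose removal leaves components of size at most $g^4$.

Go through these components and the single nodes of $Y$, giving each the colour used on the fewest nodes so far. Every colour gets at most $|T_J|/g+g^4\lesssim g^4$ sinks. By (3), $|Q_i|\lesssim q/g$.

The sinks visited by $v\in Q$ lie in $R^+(v,J)\cap T_J$, which is connected in $H(T_J)$ by Lemma 3. If this range avoids $Y$, it has a single colour, and $v$ lies in only one part. By (3), the range meets $Y$ for at most $|Y|Kq/g^5\lesssim q/g^2$ vertices $v$. Each of these lies in at most $g$ parts. Hence $\sum_i|Q_i|-q\lesssim q/g$. ∎

## 5. Proof of Theorem 1

**Lemma 9.** *There is $\nu_0=(\Delta h)^{O(1)}$ such that the following holds for every $U\subseteq V$ with $\nu:=|U|>\nu_0$. Using $\lesssim\nu\log\nu$ expected queries inside $U$, we can find subsets $U_i$ of $U$ such that every edge of $G[U]$ lies in one of them and*
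$$|U_i|\le\nu^{199/200}\le\nu/2,\qquad\sum_i|U_i|\le(1+\nu^{-1/200})\,\nu.$$

*Proof.* Let $g$ be the largest power of two not exceeding $\nu^{1/100}$. Let $M=Cg^5$ and $q=\lfloor\sqrt\nu\rfloor$, so that $q\ge g^5$. Repeat the following trial until it succeeds.

1. Choose a uniformly random $q$-subset $Q\subseteq U$ and query all pairs in $Q$.
2. Find a $g$-router with at most $M$ nodes and centres in $Q$ that is $C$-good on $Q$.
3. Route all of $U$, aborting if the total cost exceeds $2C\nu\log(2g)$. The trial succeeds if the router is $2C$-good on $U$.

The router in step 2 exists by Proposition 8. Finding it needs no further queries, since its behaviour on $Q$ depends only on distances within $Q$. The search is finite, because the radii matter only through finitely many linear inequalities. A trial therefore uses $O(C\nu\log\nu)$ queries.

To bound the failure probability, consider all $g$-routers with at most $M$ nodes and centres in $U$. This family does not depend on $Q$. The behaviour of such a router on $U$ is determined by its digraph, its colours, and the sets
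$$\{v\in U:b(v)\le b'(v)+2\}$$
for all ordered pairs of sites $b,b'$. Each such set is a sublevel set of $d(\cdot,v_b)-d(\cdot,v_{b'})$ on $U$, so there are at most $\nu^2(\nu+1)$ possibilities for it. Thus there are $\nu^{O(M^2)}$ behaviours.

For each behaviour, apply (T4) with $\varepsilon=1/M$ to the function $\operatorname{cost}/M$ and to the indicators of the $g$ parts. The probability that any of these means over $Q$ differs from its mean over $U$ by more than $1/M$ is at most
$$\nu^{O(M^2)}e^{-2q/M^2}.$$
Since $M^4\le C^4\nu^{1/5}$, this is at most $1/2$ for a suitable $\nu_0=(\Delta h)^{O(1)}$.

When all these means are accurate, every router in the family that is $C$-good on $Q$ is $2C$-good on $U$. So the expected number of trials is at most two.

Taking also $\nu_0\ge(4C)^{200}$ ensures $2C/g\le\nu^{-1/200}\le1/2$. The parts of a successful trial then have the required sizes. They cover the edges of $G[U]$ by Lemma 7. ∎

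Start with the family $\{V\}$. In each round, replace every set larger than $\nu_0$ by the nonempty subsets given by Lemma 9. When no such set remains, query all pairs inside each set. Every edge always lies inside some set of the family, so the output is correct.

To bound the total size of the family, put
$$\pi(\nu)=\prod_{i=0}^{\lfloor\log\nu\rfloor}(1+2^{-i/200}).$$
This is bounded by an absolute constant. If $\nu'\le\nu/2$, then $(1+\nu^{-1/200})\pi(\nu')\le\pi(\nu)$. Hence the sum of $|U|\pi(|U|)$ over the family never increases, and the total size is always $O(n)$.

After $i$ rounds, every set larger than $\nu_0$ satisfies $\log|U|\le(199/200)^i\log n$. The expected number of queries is therefore
$$\lesssim\ \sum_{i\ge0}n\,(199/200)^i\log n+\nu_0n\ \lesssim\ n\log n.$$
Starting from $\{U\}$ instead of $\{V\}$ proves the more general statement. ∎

## 6. Proof of Theorem 2

In this section $G$ need not be minor-free. Lemmas 10 and 11 hold in every connected graph of maximum degree at most $\Delta$.

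### 6.1 Splitting a set by local search

A *request* at a vertex $x$ returns its neighbourhood $N(x)$. We will later simulate requests by distance queries. As in [7], we control the size of a Voronoi cell by inspecting the vertices near its centre. The new ingredient is a potential function, in the style of facility location, that bounds both the number of requests and the overlap of the cells.

**Lemma 10.** *Let $U\subseteq V$ and $z\in V$ satisfy $d(z,u)\le D$ for all $u\in U$. Let $p\ge0$ be an integer. A deterministic procedure finds subsets $U_a\subseteq U$ such that:*

- *$|U_a|\le\Delta^52^p$ and $\sum_a|U_a|\le3\Delta^5|U|$;*
- *for each $v\in U$, a known set $U_a$ contains $N[v]\cap U$.*

*It uses $|U|$ queries and at most $D|U|/2^p$ expansions. An expansion consists of at most $\Delta^4|U|$ queries and $\Delta^3$ requests. Every request is at a vertex $x$ with $d(x,u)\le d(z,u)+4$ for some $u\in U$.*

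*Proof.* Maintain a family of sites with integer radii in $[0,p]$, together with the distances from their centres to $U$. Initially the family consists of one site $a_0$, with centre $z$ and radius $p$. This site is never changed or deleted.

Put $f(u)=\min_aa(u)$ and $U_a=\{u\in U:a(u)\le f(u)+2\}$. Let $\sigma_a$ count the vertices of $U$ at which $a$ is the unique minimiser. The potential
$$\Phi=\sum_{u\in U}f(u)+\sum_{a\ne a_0}2^{r_a}$$
is an integer. It starts at most $(D-p)|U|$ and is always at least $-p|U|$. Apply the following moves for as long as possible.

1. If $a\ne a_0$ and $\sigma_a<2^{r_a-1}$, decrease $r_a$ by one, or delete $a$ if $r_a=0$. The first sum rises by $\sigma_a$, which is zero for a deletion. So $\Phi$ drops.
2. If $|U_a|>\Delta^52^{r_a}$ and $r_a\le p-3$, increase $r_a$ by three. Then $f$ drops on all of $U_a$, while the second sum rises by $7\cdot2^{r_a}$. So $\Phi$ drops.
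3. *(Expansion.)* If $|U_a|>\Delta^52^{r_a}$ and $r_a\ge p-2$, add a site of radius $r_a$ at every vertex of $B(v_a,3)$. Then $f$ drops on all of $U_a\setminus B(v_a,2)$. So $\Phi$ drops by at least $(\Delta^5-\Delta^4-\Delta^3)2^{r_a}\ge2^p$.

The process therefore stops, after at most $D|U|/2^p$ expansions.

Only expansions need new information: requests at the vertices of $B(v_a,2)$, and queries from the new centres to $U$. In an expansion $U_a$ is nonempty. Any $u\in U_a$ satisfies $a(u)\le a_0(u)+2$, and so $d(v_a,u)\le d(z,u)+2$. This gives the restriction on requests.

At the end, $|U_a|\le\Delta^52^{r_a}$ for all $a$, and $2^{r_a}\le2\sigma_a$ for $a\ne a_0$. Since $\sum_a\sigma_a\le|U|$, both size bounds follow. If $a$ minimises $a(v)$, then $N[v]\cap U\subseteq U_a$ by the calculation in Lemma 7. ∎

### 6.2 Finding an ancestor

Fix a root $o$ and query its distance to every vertex. The *level* of $v$ is $d(o,v)$, and $L_j$ is the set of vertices of level $j$. We write $L_{\le j}$ and $L_{\ge j}$ for the corresponding unions.

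Call $c$ an *ancestor* of $v$, and $v$ a *descendant* of $c$, if $c$ lies on a shortest path from $o$ to $v$. This relation is transitive and can be tested with one query. The *children* of $c$ are its neighbours in the next level.

The next lemma extends the tree search of [3] to arbitrary graphs.

**Lemma 11.** *If $G[L_{\le j}]$ is known and $v$ has level at least $j$, then an ancestor of $v$ in $L_j$ can be found deterministically with $O(\Delta\log_\Delta n)$ queries.*

*Proof.* Let $S(c)$ be the known set of descendants of $c$ in $L_j$. Maintain an ancestor $c_0\in L_{\le j}$ of $v$ and a set $Y\subseteq S(c_0)$ containing every ancestor of $v$ in $S(c_0)$. In particular $Y\ne\emptyset$. Start with $c_0=o$ and $Y=L_j$.

While $|Y|>1$, take a deepest descendant $c$ of $c_0$, possibly $c_0$ itself, with $|S(c)\cap Y|>|Y|/2$. Its level is less than $j$. Test whether $c$ is an ancestor of $v$. If it is not, delete $S(c)$ from $Y$, which at least halves $Y$.

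Otherwise test the children of $c$ one at a time, always choosing an untested child with the most descendants in the current $Y$. Delete from $Y$ the descendants of each child that fails. Some child $c'$ succeeds, say the $i$th. Replace $c_0$ by $c'$ and $Y$ by $Y\cap S(c')$.

By the choice of $c$, the set $Y$ has at least halved. Also, each of the $i-1$ deleted sets was at least as large as the new $Y$. So $i+1$ queries have divided $|Y|$ by at least $\max\{2,i\}$.

Since $i\le\Delta$, we have $i+1=O(\Delta/\log\Delta)\cdot\log\max\{2,i\}$. Summing over the iterations proves the bound. ∎

### 6.3 The algorithm

Now let $G$ have treelength at most $k$. That is, $G$ has a tree decomposition in which any two vertices of a bag are at distance at most $k$ in $G$. We work layer by layer, as in [3, 14].

A *branch at level $j$* is a component $X$ of $G[L_{\ge j}]$, and its *top* is $X\cap L_j$. A vertex lies in the same branch as its ancestors in $L_j$. We use two known facts.

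- **(L1)** Any two vertices of a top are at distance at most $3k$ in $G$ ([10, Theorem 8]; see [14, Lemma 2]).
- **(L2)** Any two vertices of a top at level $j$ are connected in $G[L_j\cup\dots\cup L_{j+3k+1}]$ ([14, Lemma 3], together with (L1)).

Put
$$\ell=\Big\lceil\sqrt{\min\{k,\log_\Delta n\}}\Big\rceil,\qquad t_0=3k+5,\qquad t_{i+1}=2t_i+3k+6.$$
Then $t_\ell=O(k2^\ell)$. For a branch $X$ at level $j$, write $X_t=X\cap L_{\le j+t}$.

Round $j=0,1,\dots$ determines the neighbourhoods of all vertices of level at most $j+t_0$. When a round $j\ge1$ starts, neighbourhoods are thus known up to level $j+3k+4$. In particular, all edges leaving a branch at level $j$ are known. In round $0$ the only branch is $V$, with top $\{o\}$.

**Step 1: identify the branches.** By (L2), the tops at level $j$ are known. For every vertex whose level lies in $[j,\,j+t_\ell+1]$, find an ancestor in $L_j$ as follows.

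In round $0$ this ancestor is $o$. In later rounds, use Lemma 11 for the vertices of level $j+t_\ell+1$. For every other vertex in this interval, test the at most $\Delta$ children of the ancestor found in the previous round.

We now know $W=X_{t_\ell+1}$ for every branch $X$.

**Step 2: find the edges in each branch.** Fix $X$, a vertex $z$ of its top, and $w=|W|$. We show how to find $N[v]\cap X$ for all $v\in X_{t_0}$ with $k\Delta^{O(\ell)}w$ queries. This completes the round.

If $|X_{t_0+1}|^2\le w$, query all pairs in $X_{t_0+1}$.

Otherwise $w<|X_{t_0+1}|^2\le\Delta^{O(k)}$, because (L1) gives $X_{t_0+1}\subseteq B(z,3k+t_0+1)$. Also $w\le n$. So $w\le\Delta^{O(\ell^2)}$, and there is a power of two $s=\Delta^{O(\ell)}$ with $s^\ell\ge w$.

For $i=\ell,\ell-1,\dots,0$ we construct a family $\mathcal U_i$ such that:

- its members have size at most $\Delta^5s^i$ and total size at most $(3\Delta^5)^{\ell-i}w$;
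- for each $v\in X_{t_i}$, a known member contains $N[v]\cap X$.

Take $\mathcal U_\ell=\{W\}$. Given $\mathcal U_{i+1}$, intersect each member with $X_{t_i+1}$. Apply Lemma 10 to each resulting set $U$, with the vertex $z$, with $2^p=s^i$, and with $D=t_i+1+3k$. This value of $D$ is valid by (L1). Let $\mathcal U_i$ consist of all the sets obtained. Both properties hold, because $N[v]\cap X\subseteq X_{t_i+1}$ for $v\in X_{t_i}$.

It remains to answer the requests. Consider a request at $x$, and take $u\in U$ with $d(x,u)\le d(z,u)+4$. Let $u$ have level $j+t$, so that $t\le t_i+1$. By (L1), $d(x,u)\le t+3k+4$.

- Suppose $x\notin X$, so that $j\ge1$. A shortest path from $u$ to $x$ passes through the top of $X$, which takes at least $t$ steps to reach. Hence $x$ has level at most $j+3k+4$, and $N(x)$ is already known.
- Suppose $x\in X$. Its level is at most $j+2t+3k+4\le j+t_{i+1}$. So a known member of $\mathcal U_{i+1}$ contains $N[x]\cap X$. We query $x$ against that member, using at most $\Delta^5s^{i+1}$ queries. Any neighbours of $x$ outside $X$ are already known.

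An expansion thus costs at most $2\Delta^9s^{i+1}$ queries, and processing $U$ costs at most $(1+2\Delta^9Ds)|U|$. Summing over all sets and all $\ell$ stages gives $k\Delta^{O(\ell)}w$.

Finally, query each $v\in X_{t_0}$ against its member of $\mathcal U_0$, which has size at most $\Delta^5$.

**Total cost.** Lemma 11 is used at most once per vertex, for a total of $O(\Delta n\log_\Delta n)$ queries. Each vertex belongs to a set $W$ in at most $t_\ell+2=O(k2^\ell)$ rounds, and to only one such set per round. All remaining queries therefore number $k^2\Delta^{O(\ell)}n$. This proves Theorem 2. ∎
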